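\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\musrb}{\mu_{\mbox{\tiny SRB}}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Typical Failure of the Escape Rate Formula\\ in Smooth Open Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The formula of Kantz--Grassberger and Eckmann--Ruelle expresses the rate of escape
from a neighborhood of an invariant set through entropy and Lyapunov exponents.
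We show that it fails for typical smooth systems, and that the escape rate need
not exist. On every manifold of dimension at least three there is an open set of
$C^\infty$ $k$-parameter families of diffeomorphisms in which the generic family
violates the formula at every parameter and has no escape rate at almost every
parameter. This is also true in the volume preserving category. On surfaces,
nonexistence of the escape rate is locally generic. When the initial distribution
is an SRB measure, we find an open set of attractors in which the formula fails
both for generic maps and for almost every map.
\end{abstract}

\section{Introduction}

This paper concerns the rate at which mass leaks out of a smooth dynamical system
through a hole. According to Kantz and Grassberger \cite{kg} and Eckmann and Ruelle
\cite{er}, this rate should equal the sum of the positive Lyapunov exponents minus the
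entropy, computed for the right invariant measure on the orbits that never leave.
Under uniform hyperbolicity this is a theorem. Demers, Wright and Young \cite{dwy}
proved one of the two inequalities for arbitrary diffeomorphisms. They observed that
special examples violate the other, so that any general statement must involve
a notion of typicality.

We show that for the two topological notions of typicality in common use, this
restriction does not save the formula. If the system is in its steady state when the
hole opens, the measure-theoretic notion does not save it either.

\bigskip
\noindent{\bf Setting and questions}

\smallskip
Let $f$ be a diffeomorphism, at least $C^2$, of a closed manifold $M$ with
Riemannian measure $\mu$. A {\it hole} is an open set $H$, and we write $K=M\setminus H$. Put
\[
M^n=\bigcap_{i=0}^n f^{-i}K, \qquad \Omega=\bigcap_{i\in\mathbb Z}f^iK .
\]
For an initial distribution $m$, let $\ur(m)$ and $\orho(m)$ be the lower and upper
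limits of $\frac1n\log m(M^n)$. If they have a common value $\rho(m)$, then $-\rho(m)$ is the
{\it escape rate}. An invariant probability measure $\nu$ has {\it pressure}
$P_\nu=h_\nu(f)-\int\lambda^+d\nu$, where $\lambda^+$ is the sum of the positive
exponents. We denote by $\pa(f)$ the supremum of $P_\nu$ over the invariant measures on the
survivor set $\Omega$.

All our holes are {\it isolating}, meaning that $\Omega\subset\operatorname{int}K$.
The boundary of such a hole plays no role. Indeed, if $K$ and $K'$ isolate the same
set, an orbit segment in $K$ lies in $K'$ except for a bounded number of points at
each end. So $K$ and $K'$ give the same values of $\ur(m)$ and $\orho(m)$
whenever $m$ is $\mu$ or is invariant.

The following questions are from \cite{dwy}, where $m$ is Riemannian measure or an SRB measure.

{\it
\begin{itemize}
\item[{\bf Q1}] Do $\ur(m)$ and $\orho(m)$ agree?
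\item[{\bf Q2}] Are these numbers pressures of invariant measures on $\Omega$?
\item[{\bf Q3}] Is $\rho(m)$ the supremum of $P_\nu$ over some class of such measures?
\end{itemize}}

We ask them for typical systems. A property is {\it generic} if it holds on a residual
set. It is {\it Kolmogorov typical} in an open set of finite-parameter families if
the generic family in that set has it at Lebesgue almost every parameter. It is
{\it prevalent} \cite{hsy} if a suitable random perturbation of any given map has it
almost surely.

\bigskip
\noindent{\bf Earlier works}

\smallskip
We will use two known results. The first extends the work of Bowen and Ruelle \cite{br}.

\begin{theorem}[{\cite[Theorem 4]{young}}]\label{thm:hyp}
If $H$ is isolating and $\Omega$ is uniformly hyperbolic, then $\rho(\mu)$ exists and equals $\pa(f)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{dwy}}]\label{thm:low}
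If $H$ is isolating, then $\ur(\mu)\ge\pa(f)$.
\end{theorem}

For SRB measures, \cite{dwy} answers {\bf Q1}--{\bf Q3} positively when there is a
Markov tower that respects the hole and has a spectral gap. In the other direction,
the formula fails for the figure eight attractor and for an example of Baladi,
Bonatti and Schmitt \cite{bbs}. Both are built on saddle connections, which a small
perturbation destroys. Demers and Wright \cite{dw} describe anomalies for Anosov maps
that come from the boundary of the hole and disappear for generic holes.
We know of no earlier counterexample that is typical in any of the three senses.

Our tools come from bifurcation theory. We use the persistent tangencies of Newhouse
\cite{newhouse} and the blenders of Bonatti and D\'{\i}az \cite{bd}. The plan of making a
connection flat in the parameter, then persistent, and then applying Baire's theorem is
due to Berger \cite{be1,be2}. He used it to obtain infinitely many sinks in families of
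finite smoothness. Berger and Biebler \cite{bb} recently reached $C^\infty$ for sinks of
non-invertible surface maps, by a renormalization scheme which applies to all families in
an open set of maps. See also \cite{mt}. We need a $C^\infty$ statement for diffeomorphisms
at every parameter, and prove it by a different, control-theoretic argument.

\section{Statement of Results}

There are three results.
\begin{itemize}
\item[--] Sect.~2.1 treats generic surface diffeomorphisms.
\item[--] Sect.~2.2 contains the main theorem, on Kolmogorov typical systems.
\item[--] Sect.~2.3 treats SRB initial distributions, for which failure is also prevalent.
\end{itemize}

\subsection{Generic surface diffeomorphisms}

\noindent{\bf Theorem A.} {\it Let $M$ be a closed surface and $2\le r\le\infty$. In the
space of $C^r$ diffeomorphisms of $M$, and also in the space of area preserving ones, there
are a nonempty open set $\U$ and a hole, isolating for all $f\in\U$, such that for generic $f\in\U$,
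\[
\ur(\mu)=\pa(f)<\tfrac45\,\pa(f)\le\orho(\mu).
\]}

In conservative dynamics this phenomenon is widespread.

\medskip
\noindent{\bf Corollary.} {\it Among $C^\infty$ area and orientation preserving surface
diffeomorphisms with an elliptic periodic point, the generic one has an isolating hole for
which $\ur(\mu)=\pa(f)<\orho(\mu)$.}

\subsection{Typical members of smooth families}

Let $T=[-1,1]^k$. A family $(f_t)_{t\in T}$ is $C^\infty$ if it is jointly smooth in the
parameter and the point. Families carry the corresponding $C^\infty$ topology.

\bigskip
\noindent{\bf Theorem B.} {\it Let $M$ be a closed manifold of dimension $d\ge3$, and let $k\ge1$.
In the space of $C^\infty$ families of diffeomorphisms of $M$, and also in the space of volume
preserving ones, there are a nonempty open set $\V$ and a hole, isolating for all maps in
these families, with the following properties. For the generic family in $\V$:
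\begin{enumerate}
\item[(a)] $\orho(\mu)\ge\pa(f_t)+\frac16$ for every $t\in T$;
\item[(b)] $\ur(\mu)=\pa(f_t)$ for a residual set of $t$ of full Lebesgue measure. For these
$t$ the escape rate does not exist.
\end{enumerate}
On the other hand:
\begin{enumerate}
\item[(c)] every family in $\V$ has a smooth unfolding $(f_{t,s})$, with $s\in\R^d$ small, in
which $\rho(\mu)=\pa(f_{t,s})$ for Lebesgue almost every $(t,s)$.
\end{enumerate}}

By (a), at no parameter does an invariant measure account for $\orho(\mu)$. Together with (b),
this answers {\bf Q1}--{\bf Q3} negatively for Kolmogorov typical systems. Part (c) shows that
Kolmogorov typicality and prevalence give opposite answers in the same open set.

\subsection{SRB measures as initial distributions}

Let $V=(\R/\mathbb Z)\times[-1,1]\times D$, with coordinates $(x,z,y)$, where $D$ is the closed
unit ball of dimension at least two. We regard $V$ as a trapping region and consider $C^r$
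embeddings $f:V\to\operatorname{int}V$, $2\le r\le\infty$. Let $e_z$ be the unit vector in the
$z$-direction. A one-parameter family of such maps, jointly $C^1$, is {\it $\delta$-transverse}
if $|\partial_tf_t-e_z|\le\delta$ everywhere.

\bigskip
\noindent{\bf Theorem C.} {\it There are a nonempty $C^1$-open set $\W$ of such embeddings,
a number $\delta>0$ and an isolating hole with the following properties. For each $f\in\W$, the
survivor set is a hyperbolic fixed point, and $f$ has an ergodic SRB measure without zero
exponents. For every such measure $\musrb$:
\begin{enumerate}
\item[(a)] $\ur(\musrb)>-\infty$;
\item[(b)] in every $\delta$-transverse family in $\W$, $\orho(\musrb)\le\pa(f_t)-1$ for almost every $t$;
\item[(c)] for generic $f\in\W$, and for generic $t$ in every $\delta$-transverse family,
\[
\ur(\musrb)\le\pa-1 \qquad\text{and}\qquad \orho(\musrb)\ge\pa+1 .
\]
\end{enumerate}}

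Since $\Omega$ carries a single invariant measure, a variational principle could only give the
value $\pa$, or $-\infty$ if the class of measures is empty. Parts (a) and (b) exclude both.
Every $f\in\W$ lies in the transverse family $f+te_z$, so this failure is prevalent in $\W$.
It does not contradict the lower bound in \cite[Theorem B]{dwy}. The fixed point has two
unstable directions while $\musrb$ has one, so the class of measures used there is empty.

\medskip
\noindent{\it Remark.} We do not decide whether $\rho(\mu)=\pa(f)$ for prevalent diffeomorphisms
in general. Nor do we decide whether typical attractors have zero pressure.

\section{Ideas Common to the Proofs of Theorems A and B}\label{sec:common}

Suppose a set of initial points waits near a saddle $p$, where it is squeezed in some direction,
and then passes to a saddle $q$. If $q$ stretches that same direction, no mass is lost to this
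stretching until the squeezing has been undone. Invariant measures do not register the saving,
because the exponents of $p$ and $q$ are computed separately.

The saving requires a nontransverse connection from $p$ to $q$. We will make such connections
dense, while a random perturbation removes their effect. Each behavior persists for a
finite time under perturbation, so a generic system alternates between the two.

\bigskip
\noindent{\bf I. Constructing the maps.} Our models are defined on finitely many disjoint boxes
in $\R^d$, whose union is $K$. On each box the map preserves volume and orientation, and the
images are disjoint. By the disc theorem and Moser's argument, such a map extends to a compactly
supported volume preserving diffeomorphism of $\R^d$, smoothly in any parameter $t\in T$. We place
a rescaled copy in a chart of $M$ in which $\mu$ is a multiple of Lebesgue measure.

We only use one kind of perturbation, which translates the image of one box and does not change
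$f$ on the others. It is realized by composing $f$ with the time-one map of a divergence free
field that is constant near that image and vanishes near the other images. Thus the same proofs
serve with and without the volume constraint.

\bigskip
\noindent{\bf II. Random perturbations.} Both models have the following structure.

\medskip
\noindent{\bf (S)} {\it $K$ is a disjoint union of compact sets $K_-$, $G$, $K_+$. The set $f(K_-)$
misses $K_+$, and $f(G\cup K_+)$ misses $K_-\cup G$.}

\medskip
Let $\orho_\pm$ be the value of $\orho(\mu)$ when $K$ is replaced by $K_\pm$. For small $s\in\R^d$, let
$f_s$ equal $f+s$ on $G$ and $f$ on $K_\pm$. Invariant measures on $\Omega$ give no mass to $G$, so
$\pa(f_s)=\pa(f)$.

\begin{lemma}\label{lem:avg}
Suppose that $H$ is isolating, {\bf (S)} holds, and $\orho_\pm\le\pa(f)$. Then $f_s$ satisfies
$\rho(\mu)=\pa(f_s)$ for almost every small $s$.
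\end{lemma}

\begin{proof}
Let $v_n^\pm$ be the measure of the set of points whose iterates $0,\dots,n$ lie in $K_\pm$, and put
$v_{-1}^\pm=1$. Consider an orbit that survives $n$ steps and is contained in neither $K_-$ nor $K_+$.
It lies in $G$ at exactly one time $j$, in $K_-$ before and in $K_+$ after. For a fixed initial point,
the values of $s$ for which this happens form a set of measure at most $Cv^+_{n-j-1}$. Hence
\[
\int\mu(M^n(f_s))\,ds\le C\Big(v_n^-+v_n^++\sum_{j=0}^nv_{j-1}^-v_{n-j-1}^+\Big)
\le C_\ve e^{n(\pa(f)+\ve)}
\]
for every $\ve>0$. Markov's inequality and the Borel--Cantelli lemma give $\orho(\mu)\le\pa(f)$ for
almost every $s$. Theorem~\ref{thm:low} gives the opposite bound.
\end{proof}

\noindent{\bf III. Category.} Let $\mathring M^n=\bigcap_{i=0}^nf^{-i}(\operatorname{int}K)$. As functions
of $f$, $\mu(M^n)$ is upper semicontinuous and $\mu(\mathring M^n)$ is lower semicontinuous. In both
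models $\pa$ is continuous. So for a given number $\rho_*$ the sets
\begin{align*}
\A_N&=\{f:\ \mu(\mathring M^n)>e^{n\rho_*}\text{ for some }n\ge N\},\\
\B_N&=\{f:\ \mu(M^n)<e^{n(\pa(f)+1/N)}\text{ for some }n\ge N\}
\end{align*}
are open, and they decrease with $N$. On $\bigcap_N\A_N$ we have $\orho(\mu)\ge\rho_*$. On $\bigcap_N\B_N$ we have
$\ur(\mu)=\pa(f)$, by Theorem~\ref{thm:low}. Lemma~\ref{lem:avg} provides a dense set of maps in
$\bigcap_N\B_N$. The remaining work is to find many maps in $\bigcap_N\A_N$ for some $\rho_*>\pa$.

\section{Proof of Theorem A}

\noindent{\it I. The model.} Take four copies $B_p,B_1,B_2,B_q$ of $[-1,1]^2$, far apart, each with its
own coordinates $(x,y)$. Let $\chi=1/10$. The model has the following branches.
\begin{itemize}
\item {\it Saddles.} On $B_p$ and on $B_q$ it is $(e^\chi x,e^{-\chi}y)$, with fixed points $p$ and $q$.
\item {\it Horseshoes.} For $i=1,2$, it maps the rectangles $\{|x\mp\frac12|\le\frac25\}\subset B_i$ into $B_i$ by
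$(\frac52(x\mp\frac12),\frac25y\pm\frac12)$. This defines a horseshoe $\Sigma_i$.
\item {\it Entrance.} It maps $[1.03,1.07]\times[-\frac12,\frac12]$, in the coordinates of $B_p$, into $B_1$
by $(50(x-1.05),y/50)$.
\item {\it Fold.} It maps $G=\{|x|\le\frac1{20}\}\subset B_1$ by $(1200x^2-y,\,x)$, in the coordinates of $B_2$.
\item {\it Exit.} It maps $\{|x|\le\frac1{100}\}\subset B_2$ into $B_q$ by $(50x,y/50+0.95)$.
\end{itemize}
The domains are disjoint, and so are the images. The vertical sides of every domain leave $K$ in forward
time, and the horizontal sides in backward time. Hence the hole is isolating. Property {\bf (S)} holds, with
$K_-$ and $K_+$ the domains before and after the fold. Let $\U$ be a small $C^2$-neighborhood of the model.

The maximal invariant sets in $K_\pm$ are uniformly hyperbolic. An ergodic measure on $\Omega$ is $\delta_p$ or
$\delta_q$, or it lives on a horseshoe. In the last case its pressure is less than $-2\chi$, because
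$\log\frac45<-2\chi$. Therefore
\[
\pa(f)=-\min\{\lambda^+(p),\lambda^+(q)\}\le-0.99\chi ,
\]
and $\orho_\pm\le\pa(f)$ by Theorem~\ref{thm:hyp}. Put $\rho_*=-0.78\chi$, which exceeds $\frac45\pa(f)$. It remains to
show that $\bigcap_N\A_N$ is dense in $\U$.

\medskip
\noindent{\it II. Tangencies from $p$ to $q$ are dense.} In the model, the local unstable leaves of
$\Sigma_1$ and the local stable leaves of $\Sigma_2$ are indexed by the same symmetric Cantor set, of
thickness $2$. The fold turns the former into parabolas, which are tangent to the latter along $y=0$.
By the gap lemma and the $C^2$-continuity of thickness (\cite{newhouse}, \cite[Ch.~4]{pt}), every $f\in\U$
has a local unstable leaf $\gamma^u$ of $\Sigma_1$ and a local stable leaf $\gamma^s=\{x=\phi(y)\}$ of $\Sigma_2$
such that $f(\gamma^u\cap G)$ is tangent to $\gamma^s$. By convexity, the minimum of $x-\phi(y)$ along
$f(\gamma^u\cap G)$ is then zero.

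The leaf $\gamma^u$ is a limit of arcs of $W^u(p)$ whose past lies in $K_-$. Likewise $\gamma^s$ is a limit of arcs
of $W^s(q)$ whose future lies in $K_+$. For a close pair of such arcs the minimum above is small, and a
small horizontal translation of $f(G)$ makes it zero. The minimum is attained at an interior point. We
obtain a point $X\in\Omega$ at which $W^u(p)$ and $W^s(q)$ are tangent.

\medskip
\noindent{\it III. A tangency slows the escape.} Let $w=ce^{-1.01\chi n}$, with $c>0$ small. A point near $X$
and within $w$ of the stable arc stays in $\operatorname{int}K$ for $n$ forward steps. A point near $X$ and within
$w$ of the unstable arc does so for $n$ backward steps. The two arcs are $C^2$ and tangent, so the points with
both properties fill an area at least $c'w^{3/2}$. Since $|\det Df|\le e^{0.01\chi}$, pulling back by $f^n$ gives
\[
\mu(\mathring M^{2n})\ge c''e^{-1.525\chi n}.
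\]
This exceeds $e^{2n\rho_*}$ for large $n$, which proves Theorem A. \hfill$\square$

\medskip
\noindent{\it Proof of the Corollary.} We use the universality theorem of \cite{gst,gt}, whose renormalized
iterates are constructed as first return maps. It gives the following. Let an open set of area and orientation
preserving embeddings of a disc $D$ into $\R^2$ be given. Then for a dense set of maps $f$ with an elliptic
point, there are $N$ and a chart $\psi$ of constant Jacobian such that the discs $f^j\psi(D)$, $0\le j<N$, are
disjoint and $\psi^{-1}f^N\psi$ belongs to that open set.

Apply this to a neighborhood of our model, with $D$ containing its support in its interior. Take as the hole the
complement of $\bigcup_{j<N}f^j\psi(K)$. It is isolating, and its rates and pressure are those of the return map
divided by $N$. Our perturbations of the return map are realized by composing $f$ with diffeomorphisms supported
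in $\psi(D)$. So the proof of Theorem A applies in a neighborhood of each such $f$, and these neighborhoods have
dense union. \hfill$\square$

\section{Connections that Persist for All Parameters}\label{sec:conn}

Sect.~5.1 describes the model for Theorem B. The rest of the section shows that a $C^\infty$-small
perturbation of any nearby family connects $p$ to $q$ at all parameters at once.

\subsection{The model}

We use coordinates $(x,z,y)\in\R\times\R\times\R^{d-2}$ and the maximum norm. Take three copies
$B_p,B_c,B_q$ of $[-1,1]^d$, far apart. A branch $a$ from one cube to another has domain
$R_a=\{|x-\xi_a|\le1/\Lambda_a\}$ in the first cube. In the coordinates of the second it is
\[
(x,z,y)\mapsto\Big(\Lambda_a(x-\xi_a),\ h_a(t,z),\ (\Lambda_a\,\partial_zh_a)^{-1/(d-2)}\,y+\eta_a\Big).
\]
This map preserves volume. The branches are as follows.
\begin{center}
\begin{tabular}{llll}
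branch & cubes & $\Lambda_a$ & $h_a(t,z)$\\ \hline
$p$ & $B_p\to B_p$ & $\frac94\Lambda$ & $z/2$\\
$2^k$ gates & $B_p\to B_c$ & $\Lambda_c$ & $z/2$\\
controls $(\alpha,\beta)$ & $B_c\to B_c$ & $\Lambda_c$ & $\psi\big((1+\alpha(t))z+\beta(t)\big)$\\
exit & $B_c\to B_q$ & $\Lambda_c$ & $z/2$\\
$q$ & $B_q\to B_q$ & $\Lambda$ & $2z$
\end{tabular}
\end{center}
Here $\psi$ is smooth, equals the identity on $[-\frac12,\frac12]$, satisfies $\frac14\le\psi'\le1$, and maps $[-2,2]$
into $(-1,1)$. The controls form a finite $\delta$-dense subset of the pairs of polynomials with
$\deg\alpha\le1$, $\deg\beta\le2$ and coefficients of size at most $\ve$. For the branches $p$ and $q$ we
take $\xi_a=0$ and $\eta_a=0$. The other $\xi_a$ are distinct, as are the other $\eta_a$, and their norms lie in
$[\frac14,\frac12]$.

The choices are made in this order: $\Lambda$ large, $\ve$ small, $\delta$ much smaller, $\Lambda_c$ very large,
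and finally a small neighborhood $\V$ of the model family.

The domains are then disjoint, and the images lie in disjoint boxes independent of $t$. The $x$-faces of the
domains, and the $z$-faces of $R_q$, are mapped out of $K$. All other faces miss $f(K)$. So the hole is
isolating. We write $p$ and $q$ also for the fixed points of these two branches. The local manifolds
$W^u_\loc(p)$ and $W^s_\loc(q)$ are close to the $x$-axis and the $y$-space respectively. A {\it connection} is an
orbit in $\Omega$ from $p$ to $q$. Index the gates by $\{0,1\}^k$.

By a {\it curve} we mean a graph over $x\in[-1,1]$, of slope at most $\frac1{10}$, contained in one of the cubes. Its
{\it height} is its $z$-coordinate at $x=0$. Each branch, extended to a small neighborhood of $R_a$, induces
a graph transform $\G_a$ on curves. For $a=q$ we use it only while the image stays in the cube. In the uniform
norm, $\G_p$ is $0.51$-Lipschitz and every $\G_a$ is $2.01$-Lipschitz. Along curves, the branch $a$ expands $x$ by a factor
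between $0.999\Lambda_a$ and $1.001\Lambda_a$.

\begin{proposition}\label{prop:dense}
The families that have a connection for every $t\in T$ are $C^\infty$-dense in $\V$.
\end{proposition}

For the proof, fix a family in $\V$ and an integer $r\ge2$. We will find a $C^r$-small, smooth perturbation.
Constants may depend on the family and on $r$, but not on the point $t_0\in T$ or on the words used below.
The difficulty is that $\V$ was chosen before $r$. High derivatives of the family may be huge, whereas the
controls act directly only on derivatives of order at most two.

\subsection{Reduction to one dimension}

Fix a gate. Let $\gamma_0(t,\zeta)$ be the image of $W^u_\loc(p)$ under this gate, translated by $\zeta\in(-\frac12,\frac12)$
in the $z$-direction. For a word $a_0\dots a_{n-1}$ of controls, put $\gamma_{j+1}=\G_{a_j}\gamma_j$, and let
$z_j(t,\zeta)$ be the height of $\gamma_j$. Thus $z_0(t,\zeta)=z_0(t,0)+\zeta$. Set
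\[
U_n=\{(t,\zeta):\ |z_j(t,\zeta)|<\tfrac14\text{ for }0\le j\le n\}.
\]
The next symbol $a_n$ may be a control or the exit. For a control, $z_{n+1}$ is the next height. For the exit we
define it differently. The preimage of $W^s_\loc(q)$ under the exit branch is a graph $(x,z)=(x^s(t,y),z^s(t,y))$,
close to a constant one with $z^s=0$. The curve $\gamma_n$ has exactly one point with $x=x^s(t,y)$, and we let $z_{n+1}=z-z^s(t,y)$
at that point. Then $z_{n+1}=0$ means that translating the image of the gate by $\zeta$ creates a connection.

\begin{lemma}\label{lem:red}
On $U_n$ we have $\partial_\zeta z_n>0$ and $z_{n+1}=g_n(t,z_n)$, where $g_n$ is a smooth function depending on
$a_0\dots a_n$. Write $A_j=\partial_zg_j(t,z_j)$.
\begin{enumerate}
\item[(i)] The $2$-jet of $g_n$ is within $\delta$ of that of $(1+\alpha(t))z+\beta(t)$ if $a_n=(\alpha,\beta)$, and within
$\delta$ of that of $z$ if $a_n$ is the exit.
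\item[(ii)] For each $m$ there is $C_m$ with the following property. If $A_i\cdots A_{j-1}\ge\frac1{10}$ for all
$0\le i<j\le n$ at a point of $U_n$, then the derivatives of $g_n$ of order at most $m$ are bounded by $C_m$ at the
corresponding point.
\end{enumerate}
\end{lemma}

The proof is a graph transform estimate and is given in the Appendix.

\subsection{Steering jets of every order}

Fix $t_0\in T$, take $\zeta=0$, and put $\tau=t-t_0$. Let $E_m$ be the space of homogeneous polynomials of
degree $m$ in $\tau$, with the $\ell^1$ norm of the coefficients. Write the $r$-jet of the current height as
$z^{[0]}+\dots+z^{[r]}$, with $z^{[m]}\in E_m$. We will choose controls one at a time so that this jet stays
bounded while $A_0\cdots A_{n-1}$ grows exponentially.

A prime denotes the value after one step. For that step define $A>0$ and $L\in E_1$ by
\[
\partial_zg(t_0+\tau,z(\tau))=A\,(1+L(\tau))+O(|\tau|^2).
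\]
As long as Lemma~\ref{lem:red}(ii) applies, the chain rule gives, for $3\le m\le r$,
\begin{equation}\label{eq:chain}
(z^{[m]})'=A\,(z^{[m]}+Lz^{[m-1]})+O(1),
\end{equation}
where the last term is bounded in terms of $z^{[0]},\dots,z^{[m-2]}$ alone.

\medskip
\noindent{\it 1. Direct control of low orders.} There is a small $\ve_1>0$, depending only on $\ve$ and $k$, with the
following property. Suppose $|z^{[0]}|,|z^{[1]}|\le\ve_1$, and let $\hat a\in\R$, $\hat L\in E_1$ and $v\in E_2$ have norm at
most $\ve_1$. Then some control makes each of
\begin{equation}\label{eq:direct}
(z^{[0]})',\qquad (z^{[1]})',\qquad \log A-\hat a,\qquad L-\hat L,\qquad (z^{[2]})'-Az^{[2]}-v
\end{equation}
smaller than $\ve_1/100$. To see this, consider
\[
1+\alpha=e^{\hat a}(1+\hat L),\qquad \beta=v-(1+\alpha)(z^{[0]}+z^{[1]}).
\]
For small $\ve_1$ these polynomials, written in $t$, have coefficients at most $\ve$. For the nearest control, the
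quantities \eqref{eq:direct} are $O(\delta)$ by Lemma~\ref{lem:red}(i), and $\delta\ll\ve_1$. The size of $z^{[2]}$ does not enter, because
$A$ is the true multiplier. The initial height satisfies the hypothesis, and from now on all steps are of this kind.

Let $S=\sum\log A_j$ and $\Gamma=\sum L_j$, summed over the steps made so far. We keep a reference level $S^*$, initially
$0$. In a {\it flat step} we leave it unchanged, and in a {\it rising step} we increase it by $\ve_1/2$. In both cases we
then use $\hat a=S^*-S$. Thus $|S-S^*|\le\ve_1/100$ after every step. Since $S^*$ never decreases,
Lemma~\ref{lem:red}(ii) always applies.

Put $u^{[m]}=e^{S^*-S}z^{[m]}$. In a flat step, \eqref{eq:chain} becomes
\begin{equation}\label{eq:integrator}
(u^{[m]})'-u^{[m]}=(\Gamma'-\Gamma)\,u^{[m-1]}+O(1),\qquad 3\le m\le r,
\end{equation}
with an error bounded in terms of $u^{[2]},\dots,u^{[m-2]}$. This is a discrete form of Brockett's nonholonomic
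integrator \cite{brockett}, with an unknown drift. If $(\Gamma,u^{[m-1]})$ goes around a large loop, then $u^{[m]}$ changes by the
enclosed area, whereas the drift is only proportional to the length of the loop.

\medskip
\noindent{\it 2. Control of all orders.}

\begin{lemma}\label{lem:steer}
For $2\le m\le r$ there is a constant $c_m$, and for every $R$ an integer $N(m,R)$, such that the following holds. Let
targets $\Gamma^*\in E_1$ and $u^*\in E_m$ be given, and suppose that all entries of
\[
\Xi=\big(\Gamma-\Gamma^*,\ u^{[2]},\dots,u^{[m-1]},\ u^{[m]}-u^*\big)
\]
have norm at most $R$. Then at most $N(m,R)$ flat steps suffice to make all entries at most $c_m$.
\end{lemma}

\begin{proof}
The increments of $\Gamma$ and $u^{[2]}$ are bounded, and those of each later entry are bounded in terms of the preceding
ones. So during such a run $\Xi$ stays bounded in terms of $m$ and $R$, independently of the targets.

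For $m=2$ we have $\Xi=(\Gamma-\Gamma^*,u^{[2]}-u^*)$. Choose $\hat L$ and $v$ opposite to these two entries, truncated to norm
$\ve_1$. By \eqref{eq:direct}, each entry decreases by at least $\ve_1/2$ per step until it is at most $\ve_1$, and then remains so.

Assume the lemma for $m$, and let targets $\Gamma^*$ and $u^*\in E_{m+1}$ be given. First apply the case $m$ with targets
$(\Gamma^*,0)$. This changes $u^{[m+1]}$ by an amount bounded in terms of $R$.

Next we describe a loop. Choose a coordinate $\tau_l$, a monomial $\pi\in E_m$, a sign and an integer $Q$. Let
$(\Gamma_i^*,u_i^*)$, $0\le i\le4Q$, go once around the boundary of the square
\[
\{(\Gamma^*+i_1\tau_l,\ \pm i_2\pi):\ 0\le i_1,i_2\le Q\}
\]
in unit steps, starting and ending at $(\Gamma^*,0)$. Apply the case $m$, with $R=c_m+1$, to each of these targets in turn.
This takes $O(Q)$ steps. Throughout, $u^{[2]},\dots,u^{[m-1]}$ are $O(1)$, and $(\Gamma,u^{[m]})$ is within $O(1)$ of the current
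target. These bounds do not depend on $Q$ or on $u^{[m+1]}$.

Let $\Gamma_i$ be the value of $\Gamma$ at the end of the $i$-th run. By \eqref{eq:integrator}, the total change of $u^{[m+1]}$ is
\[
\sum_i(\Gamma_i-\Gamma_{i-1})u_i^*+O(Q)=\sum_i(\Gamma_i^*-\Gamma_{i-1}^*)u_i^*+O(Q)=\pm Q^2\tau_l\pi+O(Q).
\]
The first equality is summation by parts, using that $\Gamma_i-\Gamma_i^*=O(1)$ and that $(u_i^*)$ has total variation $2Q$. Either
sign can be obtained. Fix $Q$ so large that the error is at most $Q^2/2$.

Every monomial of degree $m+1$ has the form $\tau_l\pi$. So if some coefficient of $u^{[m+1]}-u^*$ has size at least $Q^2$, one
loop reduces the norm of this polynomial by at least $Q^2/2$. After the loop the other entries of $\Xi$ are again at most $c_m$.
A number of loops bounded in terms of $R$ therefore proves the case $m+1$, with $c_{m+1}=\max\{c_m,Q^2\dim E_{m+1}\}$.
\end{proof}

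\noindent{\it 3. An expanding itinerary.} Now alternate Lemma~\ref{lem:steer}, for $m=r$ and zero targets, with a single
rising step. The flat runs have bounded length. We obtain an infinite word and constants $C$ and $0<\kappa\le\ve_1/4$, independent
of $t_0$, such that at $(t_0,0)$,
\begin{equation}\label{eq:itin}
|z_j^{[0]}|\le\ve_1,\qquad |z_j^{[m]}|\le C\ \ (m\le r),\qquad A_i\cdots A_{j-1}\ge e^{\kappa(j-i)-1}\ \ (i<j).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:dense}}

\begin{lemma}\label{lem:flat}
There are $\ell_0>0$ and $C$ with the following property. Given a gate, $t_0\in T$ and $\eta>0$, there are a word of controls
$a_0\dots a_{n-1}$, followed by the exit, and a smooth function $\zeta$ on $T_0=\{t\in T:|t-t_0|\le\ell_0\}$ such that
\[
z_{n+1}(t,\zeta(t))=0\text{ on }T_0,\qquad \|\zeta\|_{C^{r+1}}\le C,\qquad |D^m\zeta(t_0)|\le\eta\ \ (0\le m\le r).
\]
\end{lemma}

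\begin{proof}
Take the first $n-J$ symbols of the infinite word, then $J$ rising steps, then the exit. The integer $J$ is fixed below, and
$n\to\infty$. The $r$-jets of $z_j(\cdot,0)$ at $t_0$ are bounded for $j\le n$, independently of $n$. Let $\bar z_j$ and $\bar A_j$ be
the values of $z_j$ and $A_j$ at $(t_0,0)$. Put
\[
b_j=\bar A_je^{-\kappa/2}\ \ (j<n-J),\qquad b_j=e^{\ve_1/4}\ \ (n-J\le j<n).
\]
Then $b_i\cdots b_{j-1}\ge e^{\kappa(j-i)/2-1}$. Define radii by $w_n=\frac1{10}$ and $w_j=(w_{j+1}+\ell_0)/b_j$, and let
$I_j=[\bar z_j-w_j,\bar z_j+w_j]$. If $J$ is large and $\ell_0$ is small, then $w_j\le\frac18$ for all $j$, and $w_j\le\kappa/10$ for $j<n-J$.

We claim that for each $t\in T_0$ and $j\le n$, the function $z_j(t,\cdot)$ maps the set $\{\zeta:z_i\in I_i\text{ for }i\le j\}$ onto $I_j$.
This is clear for $j=0$. If it holds for $j$, then $g_j$ is defined on $T_0\times I_j$. By Lemma~\ref{lem:red}(i) we have there
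$\partial_zg_j\ge b_j$ and $|g_j(t,\bar z_j)-\bar z_{j+1}|\le\ell_0$. Hence $g_j(t,I_j)\supset I_{j+1}$, which proves the claim. The bound on
$\partial_zg_j$ also shows that Lemma~\ref{lem:red}(ii) applies on all the sets $T_0\times I_j$.

The exit function $g_n(t,\cdot)$ is close to the identity, so it has a unique zero $\hat z_n(t)\in I_n$. The derivatives of $\hat z_n$ up
to order $r+1$ are bounded. Define $\zeta(t)$ by $z_n(t,\zeta(t))=\hat z_n(t)$, and put $\hat z_j(t)=z_j(t,\zeta(t))\in I_j$. Differentiating
$\hat z_{j+1}=g_j(t,\hat z_j)$ gives
\[
D^m\hat z_j=(\partial_zg_j)^{-1}D^m\hat z_{j+1}+(\text{terms in derivatives of $\hat z_j$ of order less than $m$}).
\]
Induction on $m$ and a geometric sum bound these derivatives for $m\le r+1$, uniformly in $j$ and $n$.

The functions $z_j(\cdot,0)$ obey the same recursion near $t_0$. Let $d_j^m$ be the norm of $D^m(\hat z_j-z_j(\cdot,0))$ at $t_0$, for
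$m\le r$. Both sequences of $r$-jets are bounded, and so are the derivatives of $g_j$ up to order $r+1$. Subtracting the recursions gives
\[
d_j^m\le b_j^{-1}d_{j+1}^m+C\sum_{i<m}d_j^i,\qquad d_n^m\le C.
\]
By induction on $m$, $d_j^m\le Ce^{-\kappa(n-j)/4}$. Since $\zeta=\hat z_0-z_0(\cdot,0)$, it suffices to take $n$ large.
\end{proof}

Let $\ell<\ell_0$ be the reciprocal of an integer. For each grid point $\ell\nu\in T$, $\nu\in\mathbb Z^k$, apply
Lemma~\ref{lem:flat} with the gate $\nu\bmod2$ and $\eta=\ell^{r+1}$, and call the result $\zeta_\nu$. By Taylor's formula,
\[
|D^m\zeta_\nu(t)|\le C\ell^{r+1-m}\qquad\text{for }|t-\ell\nu|\le\ell,\ m\le r .
\]
Let $\varphi$ be a smooth function equal to $1$ on $[-\frac12,\frac12]^k$ and supported in $(-1,1)^k$. Translate the image of each gate
$c\in\{0,1\}^k$ in the $z$-direction by
\[
\Delta_c(t)=\sum_{\nu\equiv c\ (\mathrm{mod}\ 2)}\varphi(t/\ell-\nu)\,\zeta_\nu(t).
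\]
The terms have disjoint supports, so $\|\Delta_c\|_{C^r}\le C\ell$. Every $t\in T$ is within $\ell/2$ of some grid point $\ell\nu$, and there
$\Delta_c(t)=\zeta_\nu(t)$ for $c=\nu\bmod2$. Only the gates have been changed, and an orbit passes through a gate at most once. So the new
family has a connection at every $t$. As $r$ is arbitrary and $\ell$ is arbitrarily small, Proposition~\ref{prop:dense} follows.
\hfill$\square$

\section{Proofs of Theorems B and C}

\subsection{Proof of Theorem B}

\noindent{\it I. The pressure.} Property {\bf (S)} holds with $G$ the domain of the exit and $K_+=R_q$. The maximal invariant set in $R_q$ is
$\{q\}$, so $\orho_+=-\lambda^+(q)$ by Theorem~\ref{thm:hyp}. This number is close to $-\log(2\Lambda)$.

To estimate $\orho_-$, foliate the cubes by segments parallel to the $x$-axis. The points of a segment that follow a given itinerary
have total length at most $2\prod(0.999\Lambda_a)^{-1}$. Since $\Lambda_c$ is large compared with $\Lambda$ times the number of branches, the sum
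over all itineraries of length $n$ in $K_-$ is at most
\[
C\sum_{j=0}^n(2.2\Lambda)^{-j}(9\Lambda)^{-(n-j)}\le C'(2.2\Lambda)^{-n}.
\]
Thus $\orho_-\le-\log(2.2\Lambda)$. By Theorem~\ref{thm:low}, the same bound holds for the pressure of every invariant measure in $K_-$.
Consequently
\[
\pa(f_t)=-\lambda^+(q)\le-\log(1.9\Lambda).
\]
Lemma~\ref{lem:avg} and Fubini's theorem now give (c).

\medskip
\noindent{\it II. A connection slows the escape.} Put $\rho_*=-\log(1.6\Lambda)$, so that $\rho_*>\pa(f_t)+\frac16$. Suppose $f_t$ has a
connection, which passes from $R_p$ to $R_q$ along a word $w$ of length $j_0$. Consider the itinerary made of $n$ symbols $p$, then $w$, then
$\lfloor0.9n\rfloor$ symbols $q$.

The images of $W^u_\loc(p)$ along this itinerary meet $W^s_\loc(q)$ once they are in $B_q$, so there they satisfy $|z|\le\frac14$. Take any
segment in $B_p$ parallel to the $x$-axis. From time $n$ on, its images stay within
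\[
2\cdot0.51^n\cdot2.01^{\,j_0+0.9n}
\]
of those of $W^u_\loc(p)$, and this tends to zero. So for large $n$, no part of the segment is lost in the $z$-direction. The points of the
segment that follow the itinerary inside $\operatorname{int}K$ therefore have length at least $\prod(1.001\Lambda_a)^{-1}$, provided the segment is
not in the boundary of $B_p$. Integrating over the segments, with $m=n+j_0+\lfloor0.9n\rfloor-1$, we get
\[
\mu(\mathring M^m)\ge c\,(9/4)^{-n}(1.001\Lambda)^{-1.9n}.
\]
Since $1.001\cdot(9/4)^{1/1.9}<1.54$, it follows that $f_t\in\bigcap_N\A_N$.

\medskip
\noindent{\it III. Generic families.} The families with $f_t\in\A_N$ for all $t$ form an open set, because $T$ is compact. This set is dense in $\V$
by II and Proposition~\ref{prop:dense}. Intersecting over $N$ gives (a).

The families with $\mathrm{Leb}\{t:f_t\notin\B_N\}<1/N$ also form an open set, since a compact subset of $\{t:f_t\in\B_N\}$ remains in that set after
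a small perturbation. They are dense by (c). For a family in all of these sets, each $\{t:f_t\in\B_N\}$ is open and has full measure, because the
$\B_N$ decrease. This gives (b). \hfill$\square$

\subsection{Proof of Theorem C}

The idea is to make $\musrb$ very singular in the $z$-direction. Its support reaches $W^s(q)$, but for almost every parameter it does so only
through very unlikely pasts. The notation in this subsection is independent of Sect.~\ref{sec:conn}.

\medskip
\noindent{\it I. The model.} Let $b=10^4$ and define $\eta$ by $(b+1)^\eta=2$. Choose $\lambda>0$ with
\begin{equation}\label{eq:lambda}
101^2(2\lambda)^\eta\le\tfrac12 .
\end{equation}
Put
\[
f_0(x,z,y)=\big(bx,\ h(x,z),\ \theta y+\tfrac12(\cos2\pi x,\sin2\pi x,0,\dots,0)\big),
\]
where $\theta<\lambda/2$ is small enough for $f_0$ to be an embedding. Each $h(x,\cdot)$ maps $[-1,1]$ into $(-1,1)$, and
$\lambda\le\partial_zh\le100$. Let $I_a=[\frac ab,\frac{a+1}b]$ for $0\le a<b$. On the $\ve$-neighborhood of $I_a$, with $\ve\ll1/b$, we require $h$ to be
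independent of $x$ in the following cases:
\begin{itemize}
\item for $a=1$, with $h=100z$ when $|z|\le\frac1{200}$;
\item for $a=3$ and $a=5$, with $h=0.7z-0.2$ and $h=0.7z+0.2$ respectively;
\item for $a\ge7$, with $h=\lambda z$. We call these symbols {\it resets}.
\end{itemize}
Over $I_0,I_2,I_4,I_6$ we interpolate by convex combinations. There is a fixed point $q$ with $x=x_q=1/(b-1)$ and $z=0$.

A {\it curve} now means the graph of an $L_0$-Lipschitz map $\gamma:\R\to[-1,1]\times D$, where the target has the norm $\max\{|z|,|y|\}$. We take $L_0$
so large that the lift of $f_0$ maps curves to curves with room to spare. Let $K=\{|x-x_q|\le r_0,\ |z|\le r_0\}$, where $r_0\ll\ve/L_0$. Finally
let $\W$ be the $C^1$-neighborhood of $f_0$ of radius $\delta$, with $\delta$ small compared with all previous constants. For $f\in\W$ the survivor
set is the continuation of $q$, and
\begin{equation}\label{eq:presC}
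|\pa(f)+\log(100b)|<0.01 .
\end{equation}

Let $\G_a$ be the graph transform of the lift of $f$ followed by $x\mapsto x-a$. For a word $w$, let $\G_w$ be the composition, with the first symbol
applied first. The part of $\G_a\gamma$ over $[-\ve,1+\ve]$ comes from the part of $\gamma$ over the $\ve$-neighborhood of $I_a$. When $\gamma$ varies and $t$
moves in a $\delta$-transverse family, the variation of $\G_a\gamma$ at corresponding points is
\begin{equation}\label{eq:var}
\big(\operatorname{diag}(\partial_zh,\theta)+O(\delta)\big)\dot\gamma+\big(e_z+O(\delta)\big)\dot t .
\end{equation}
We measure distances between curves over $[-\ve,1+\ve]$. By \eqref{eq:var}, $\G_a$ has Lipschitz constant at most $2\lambda$ for a reset, $0.71$ for
$a=3,5$, and $101$ in general.

For a word $w$ of length $m$, the part of $\G_w\gamma$ over $[0,1]$ comes from an $x$-interval of length between $(b+1)^{-m}$ and $(b-1)^{-m}$. These
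intervals tile an interval close to $[0,1]$. Together with those of the curves $\gamma(\cdot\pm1)$ they cover $[0,1]$. Since there are seven symbols
other than resets,
\begin{equation}\label{eq:count}
\#\{\text{words of length at most $n$ with at most $\lceil\eta n\rceil$ resets}\}\le2\cdot8^nb^{\lceil\eta n\rceil}\le C\,16^n .
\end{equation}

\medskip
\noindent{\it II. SRB measures.} The attractor has a strong unstable lamination whose leaves lift to curves. It therefore carries ergodic Gibbs
$u$-states. Their conditional densities on leaves of bounded length are bounded above and below, and every SRB measure is a Gibbs $u$-state
(\cite{ps}, \cite[Ch.~11]{bdv}).

By \eqref{eq:count} and the Borel--Cantelli lemma, almost every point of a curve has at least $\eta n$ resets in its first $n$ steps, for all large $n$.
By \eqref{eq:lambda} and \eqref{eq:var}, all exponents transverse to the curves are then negative. So ergodic Gibbs $u$-states are SRB measures without
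zero exponents. This is the mostly contracting situation of \cite{bv}.

For a set $A$ let $\ell(\gamma,m,A)=\mathrm{Leb}\{x\in[0,1]:f^m(x,\gamma(x))\in A\}$, and put
\[
v_n^+(f)=\sup_\gamma\ell(\gamma,n,M^n),\qquad v_n^-(f)=\sup_m\,\inf_\gamma\ell(\gamma,m,\mathring M^n).
\]
Invariance and the bounds on the densities give
\begin{equation}\label{eq:srb}
C^{-1}v_n^-\le\musrb(M^n)\le Cv_n^+ .
\end{equation}
The curves, restricted to $[0,1]$, form a compact set. Hence $v_n^+$ is upper semicontinuous and $v_n^-$ is lower semicontinuous in $f$.

\medskip
\noindent{\it III. Proof of (b).} Let $w$ have length at most $n$ and exactly $\lceil\eta n\rceil$ resets. Let $z_j(t)$ be the $z$-coordinate over $x_q$ of
$\G_1^j\G_w0$, where $0$ is the zero curve. Put
\[
E_w=\{t:\ |z_j(t)|\le10^{-3}\text{ for }0\le j\le n\}.
\]
By \eqref{eq:var}, the $t$-derivatives of all images of the zero curve lie in the cone $\dot z\ge|\dot y|$ and have $\dot z\ge\frac12$. So each $z_j$ is
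increasing, and $E_w$ is an interval. For $t\in E_w$, the last $n$ preimages of the point that defines $z_n$ lie in the region where $\partial_zh=100$.
Hence $\dot z_n\ge\frac12\,99^n$ on $E_w$, and $|E_w|\le99^{-n}$.

Suppose that for some curve $\gamma$, the part of $\G_w\gamma$ over $[0,1]$ meets $M^n$. Then for $j\le n$ the curve $\G_1^j\G_w\gamma$ has $|z|\le(L_0+1)r_0$ over
$x_q$. Its distance from $\G_1^j\G_w0$ is at most $2\cdot101^{2n}(2\lambda)^{\eta n}\le2^{1-n}$. So $t\in E_w$ if $n$ is large.

By \eqref{eq:count}, the union of the $E_w$ for a given $n$ has measure at most $C(16/99)^n$. For almost every $t$ and all large $n$, it follows that a past of
length $n$ can lead to $M^n$ only if it has no such $w$ as a suffix, that is, only if it has fewer than $\lceil\eta n\rceil$ resets. There are at most $C16^n$
such pasts, and each must be followed by $n$ symbols $1$. Therefore
\begin{equation}\label{eq:upC}
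v_n^+(f_t)\le C\,16^n(b-1)^{-2n}\le C\,(600b)^{-n}.
\end{equation}
With \eqref{eq:presC} and \eqref{eq:srb} this proves (b).

\medskip
\noindent{\it IV. Proof of (a).} The manifold $W^s_\loc(q)$ is a graph over $y\in D$, on which $(x,z)$ is within $O(\delta)$ of $(x_q,0)$. Suppose a curve
$\hat\gamma$ meets it. Let $w$ be a word in the symbols $3,5,8$ such that every $\G_w\gamma$ is within $101^{-n}r_0/2$ of $\hat\gamma$. Then for $j\le n$ the curves
$\G_1^j\G_w\gamma$ satisfy $|z|<r_0$ over the interval $|x-x_q|\le r_0/(4L_0)$. The inverse branch maps this interval into itself, so
\begin{equation}\label{eq:lowC}
v_n^-\ge c\,(b+1)^{-|w|-n}.
\end{equation}

We now use the blender formed by the symbols $3$ and $5$. Every $z\in[-\frac12,\frac12]$ has a preimage in $[-0.43,0.43]$ under one of the maps
$0.7z\pm0.2$. So a nearly constant graph over $D$ with $|z|\le\frac12$ has a preimage of the same kind under one of these two branches. Starting from
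$W^s_\loc(q)$, we find for every $m$ a word $w_m\in\{3,5\}^m$ and a constant curve whose image $\hat\gamma$ under $\G_{w_m}$ meets $W^s_\loc(q)$. All curves
$\G_{w_m}\gamma$ are within $2\cdot0.71^m$ of $\hat\gamma$. Since $101\cdot0.71^{14}<1$, we may take $m=14n$ in \eqref{eq:lowC}. This gives
$\ur(\musrb)\ge-15\log(b+1)$.

\medskip
\noindent{\it V. Proof of (c).} Consider a $\delta$-transverse family and an interior parameter $t_0$. Let $\gamma_8(t)$ be the fixed curve of $\G_8$, and let
$w_m$ be the words of IV for $f_{t_0}$. At $t_0$, the curve $\G_{w_m}\gamma_8$ passes within $O(0.71^m)$ of $W^s_\loc(q)$.

As $t$ increases, this curve moves in the cone $\dot z\ge|\dot y|$ with $\dot z\ge\frac12$. The graph $W^s_\loc(q)$ has slope $O(\delta)$ and moves with velocity
$-\frac1{99}e_z+O(\delta)$. So the two meet at a parameter $t'$ within $O(0.71^m)$ of $t_0$.

At $t'$ apply \eqref{eq:lowC} to $\hat\gamma=\G_{w_m}\gamma_8$ and the word made of $\lceil\eta n\rceil$ symbols $8$ followed by $w_m$. Its hypothesis holds for large $n$ by
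\eqref{eq:lambda}, and we get
\[
v_n^-(f_{t'})\ge c\,(2(b+1))^{-n}.
\]
This estimate holds for a dense set of parameters, and so does \eqref{eq:upC}. Hence for each $N$ the conditions
\[
v_n^->(10b)^{-n}\text{ for some }n\ge N,\qquad v_n^+<(500b)^{-n}\text{ for some }n\ge N
\]
are open and dense in the family. Using the families $f+te_z$, we see that they are also open and dense in $\W$. Intersecting over $N$ and applying
\eqref{eq:presC} and \eqref{eq:srb} proves (c). \hfill$\square$

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:red}}

We follow the proof of the $C^r$ section theorem \cite{hps}, but only along the orbits in question. Write $u=(t,x,z)$ and $\sigma=(y,s)$, where
$s=(s^z,s^y)\in\R^{d-1}$ records the line spanned by $(1,s)$. A control branch and its derivative act by
\[
(u,\sigma)\mapsto(\Phi(u,\sigma),\Psi(u,\sigma)).
\]
On $U_n$ all the curves lie in $|z|\le0.35$, where the cutoff $\psi$ has no effect. Given $\delta'\ll\delta$, we choose $\Lambda_c$ large and then $\V$ small so that, in this
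region, $\Psi$ is $\delta'$-close in $C^2$ to the constant $(\eta_a,0)$, and $\Phi$ is $\delta'$-close in $C^2$ to
\[
\big(t,\ \Lambda_c(x-\xi_a),\ (1+\alpha(t))z+\beta(t)\big).
\]

\noindent{\it Low orders.} Let $Z_j(t,x,\zeta)$ be the $z$-coordinate along $\gamma_j$. We claim that $\partial_\zeta Z_j>0$, and that the curves $\gamma_j$ with their
tangent lines fill the graph of a function $\sigma=\Theta_j(u)$ which is $O(\delta')$-close in $C^2$ to a constant of the form $(\eta_a,0)$.

For $j=0$ this follows from the smooth dependence of $W^u_\loc(p)$ on the map. Suppose it holds for $j$. Then $\Phi_j=\Phi(\cdot,\Theta_j)$ is an orientation preserving
local diffeomorphism, whose inverse has first and second derivatives bounded independently of $j$ and $\Lambda_c$. Hence $\partial_\zeta Z_{j+1}>0$. In particular the
$\zeta$-slices of $U_{j+1}$ are intervals, and $\Theta_{j+1}$ is well defined. It satisfies
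\begin{equation}\label{eq:section}
\Theta_{j+1}\circ\Phi_j=\Psi(\cdot,\Theta_j),
\end{equation}
which gives the claim for $j+1$.

The curve $\gamma_n$ is recovered from its height by solving $\partial_xZ=s^z(t,x,Z)$ with $Z=z_n$ at $x=0$, and reading $y$ from $\Theta_n$. To obtain $g_n$ we then solve one
uniformly nondegenerate equation for $x$. For a control it says that the image has $x$-coordinate zero, and for the exit it is $x=x^s(t,y)$. Since $s^z$ is $C^2$-small,
(i) follows. The same description shows that for (ii) it is enough to bound the derivatives of $\Theta_n$ along $\gamma_n$.

\medskip
\noindent{\it High orders.} Assume the hypothesis of (ii). Take a point $u_n$ on $\gamma_n$ and its preimages $u_j$. The map $D\Phi_j$ is triangular with respect to the flag
formed by the direction of the curve, the $(x,z)$-plane and the whole space. Its diagonal blocks are an expansion, the number
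$\partial_\zeta Z_{j+1}/\partial_\zeta Z_j$, and the identity.

Since $\partial_x\log\partial_\zeta Z_j=\partial_zs^z$ is bounded, $\partial_\zeta Z_j$ is comparable to $\partial_\zeta z_j$ along the whole curve. So the products of the middle
entries are comparable to the products $A_i\cdots A_{j-1}$, and are bounded below. The off-diagonal entries of $D\Phi_j^{-1}$ are bounded. It follows that
\begin{equation}\label{eq:poly}
\big\|(D\Phi_{n-1}\cdots D\Phi_j)^{-1}\big\|\le C(1+n-j)^2 .
\end{equation}

Let $m\ge3$, and suppose the derivatives of order less than $m$ of each $\Theta_j$, $j\le n$, are uniformly bounded along $\gamma_j$. Differentiating \eqref{eq:section} $m$ times gives
\[
D^m\Theta_{j+1}[D\Phi_j,\dots,D\Phi_j]=(\partial_\sigma\Psi-D\Theta_{j+1}\,\partial_\sigma\Phi)\,D^m\Theta_j+O(1).
\]
The factor in parentheses has norm at most $\frac12$. Iterating and using \eqref{eq:poly}, we obtain
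\[
\|D^m\Theta_n(u_n)\|\le C\sum_{j=0}^n2^{-(n-j)}(1+n-j)^{2m}\le C' .
\]
The hypothesis of (ii) passes to initial segments of the word, so the same bound holds for every $\Theta_j$ with $j\le n$. This completes the induction on $m$.
\hfill$\square$

\end{document}
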